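\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bw}{\mathbf w}
\newcommand{\bze}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\arccosh}{arccosh}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

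\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of non-perturbative localization]
{Failure of non-perturbative dynamical localization for quasiperiodic operators on $\ell^2(\Z^d)$ with monotone potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Schr\"odinger operator on $\ell^2(\Z^d)$, $d\ge2$, with the sawtooth potential $\{x+\bn\cdot\omega\}$ has almost ballistic transport for some Diophantine frequencies, no matter how small the hopping is. For $d=2$, this happens at every value of the hopping. Thus the known theorems on uniform localization for monotone potentials on $\Z^d$ have no non-perturbative version, unlike their counterparts on the line and for the Maryland model. The proof is a renormalization of periodic approximants in which one Bloch band reproduces its shape from scale to scale. We also show that, on the line, localization at all couplings fails for H\"older monotone potentials of every exponent $\alpha>1$.
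\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statements of the results}
Let $f\colon\R\to\R$ be $1$-periodic, let $\Delta$ be the adjacency operator of $\Z^d$, and write $|\bn|=|n_1|+\ldots+|n_d|$. We study the operators
\begin{equation}\label{eq_h}
(H(x)\psi)(\bn)=\ep(\Delta\psi)(\bn)+f(x+\bn\cdot\omega)\psi(\bn),\quad \bn\in\Z^d,
\end{equation}
where $\ep>0$ and $\omega$ belongs to a Diophantine class
$$
\mathrm{DC}(\gamma,\tau):=\{\omega\in\R^d\colon \|\bn\cdot\omega\|:=\dist(\bn\cdot\omega,\Z)\ge\gamma|\bn|^{-\tau},\ \bn\ne\bze\}.
$$
Following \cite{KPS}, we call $f$ {\it $\alpha$-H\"older monotone} if $f(y)-f(x)\ge(y-x)^\alpha$ whenever $0\le x\le y<1$, and {\it Lipschitz monotone} in the case $\alpha=1$. The basic bounded example is the sawtooth $f(x)=\{x\}$.

Kachkovskiy, Parnovski, and Shterenberg \cite{KPS} proved that, for such $f$ and $\ep<\ep_0(d,\alpha,\gamma,\tau)$, every $H(x)$ has a uniformly exponentially localized basis of eigenvectors. For $d=1$, the threshold does not depend on the Diophantine frequency \cite{Cao}. Results with this property are called {\it non-perturbative}. Our main theorem shows that there is no such result in any higher dimension, even for the sawtooth.

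\begin{thm}\label{th_main}
Let $d\ge2$, $0<\delta<1$, and $f(x)=\{x\}$. There exist $\tau=\tau(d,\delta)$ and $\ep_1=\ep_1(d,\delta)>0$, with $\ep_1=+\infty$ for $d=2$, such that the following holds. For every $\ep\in(0,\ep_1)$ there are $\gamma>0$, $\omega\in\mathrm{DC}(\gamma,\tau)$, times $t_j\to+\infty$, and intervals $J_j\subset\R/\Z$ with $|J_j|\ge t_j^{-\delta}$, for which
\begin{equation}\label{eq_main}
\sum_{|\bn|\ge t_j^{1-\delta}}\big|e^{-it_jH(x)}(\bn,\bze)\big|^2\ge t_j^{-\delta},\quad \forall x\in J_j.
\end{equation}
Moreover, for all $x$ and $j$ one has $x+\bm\cdot\omega\in J_j$ for some $|\bm|\le t_j^4$.
\end{thm}

\begin{cor}\label{cor_main}
For $\ep$ and $\omega$ from Theorem $\ref{th_main}$ and every $p>0$,
$$
\limsup_{t\to+\infty}\frac{1}{p\log t}\log\int_0^1\sum_{\bn}|\bn|^p\big|e^{-itH(x)}(\bn,\bze)\big|^2\,dx\ge1-\delta-\frac{2\delta}p.
$$
There is no phase $x$ for which an estimate of the form
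\begin{equation}\label{eq_dl}
\sup_t\big|e^{-itH(x)}(\bn,\bm)\big|\le C(1+|\bm|)^Ce^{-|\bn-\bm|/C}
\end{equation}
holds. In particular, no $H(x)$ has a uniformly exponentially localized basis of eigenvectors.
\end{cor}

\begin{rem}\label{rem_gamma}
For small $\ep$, the proof gives $\log(1/\gamma)\le C(d,\delta)\ep^{-1/(d-1)}|\log\ep|$. Hence, for large fixed $\tau$, the best possible threshold in \cite{KPS} satisfies
$$
\ep_0(d,1,\gamma,\tau)\le(\log(1/\gamma))^{-(d-1)+o(1)},\quad\gamma\to0.
$$
By \cite{KPS}, each of our frequencies is localized at still smaller hopping. The sawtooth operator with this frequency therefore has a dynamical metal--insulator transition, already for $d=2$.
\end{rem}

Besides $d\ge2$, the paper \cite{KPS} covers exponents $\alpha>1$, and points out that the one-dimensional arguments for localization at all couplings run into difficulties in that case. Our second result shows that their conclusion is then false.

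\begin{thm}\label{th_holder}
Let $d=1$ and $\alpha>1$. There exist a Diophantine $\omega$ and a bounded $\alpha$-H\"older monotone function $f$ such that, for every sufficiently large $\ep$, the operator $H(x)$ has non-empty continuous spectrum for almost every $x$. More precisely, there is a Borel set of energies which carries at least half of the density of states and contains no eigenvalue of any $H(x)$.
\end{thm}

\subsection{Overview}
For Diophantine frequencies, the Maryland model $f(x)=\tan(\pi x)$ is localized at all couplings and in all dimensions \cite{FP,Simon}. On the line, localization at all couplings was extended to Lipschitz monotone potentials in \cite{JK1,K,JK2}, and to non-constant $C^1$ monotone potentials in \cite{JLS}. Cao \cite{Cao} obtained non-perturbative uniform localization on the line for H\"older monotone potentials and exponentially decaying hopping. For bounded monotone potentials in $d\ge2$, the available results \cite{CSZ,KPS,CSW,KPS_cantor} require smallness of $\ep$ depending on the frequency. Theorem \ref{th_main} shows that this dependence comes from the operator itself.

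The closest earlier obstruction is due to Bourgain \cite{Bourgain}, who found point spectrum for two-frequency operators on the line at arbitrarily weak coupling. By Aubry duality, this concerns \eqref{eq_h} with $d=2$ and $f(x)=\cos(2\pi x)$. The sawtooth has no critical points and takes each value only once, and we use a different mechanism. Its main features are as follows.
\begin{itemize}
\item Move a rational frequency slightly, so that $d-1$ of its periods survive. The lattice then splits into wide strips. Each strip carries the old periodic potential plus a small linear ramp, and the strips are separated by walls produced by the jump of $f$. If some Bloch band is wider than the ramp is high, waves cross the strips freely.
\item For the sawtooth, scattering on a wall can be computed exactly by a Wiener--Hopf factorization. The computation rests on a rank one identity of the kind used in \cite{JK1,KPS_gaps}. By choosing the energy near a threshold, we make the walls weak links. The dispersion along the new period is then small, but only polynomially small.
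\item The ramp at the next step is much lower, and so the dispersion along the surviving periods grows in comparison with it. We break each period at the moment when its dispersion has become large enough. For $d=1$ no period survives, and this amplification is absent.
\item Frequencies that approach one rational line after another go back to Khintchine's singular vectors and to Yoccoz \cite{Yoccoz}. Iterating a semiclassical analysis is in the spirit of Helffer and Sj\"ostrand \cite{HS}. The passage from periodic approximants to transport follows Last \cite{Last}.
\item Theorem \ref{th_main} is a dynamical statement, and its frequencies form a set of measure zero. We do not determine the spectral type of these operators, and we prove nothing about typical frequencies at large hopping.
\end{itemize}

\subsection{Structure of the paper}
Section 2 describes the renormalization step and states Theorem \ref{th_step}, which says that four properties (ind1) -- (ind4) are preserved by it. We compute transfer matrices in Section 3 and use them in Section 4 to prove Theorem \ref{th_step}. Section 5 provides the initial frequency. Theorem \ref{th_main} and Corollary \ref{cor_main} are proved in Section 6. Section 7, which is independent of the rest, contains the proof of Theorem \ref{th_holder}.

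\section{An iterative construction}
In Sections 2 -- 6, we have $f(x)=\{x\}$. After conjugation by $(-1)^{|\bn|}$, we may and will replace $\Delta$ by $-\Delta$.

\subsection{Preliminaries: cells and Bloch matrices}
\begin{defn}
A {\it cell} consists of a vector $\omega\in\mathbb Q^d$, a basis $\bn_1,\ldots,\bn_d$ of the lattice $\Gamma=\{\bn\in\Z^d\colon\bn\cdot\omega\in\Z\}$, and a vector $\bw\in\Z^d$ with $\bw\cdot\omega\in1/q+\Z$, where $q=[\Z^d:\Gamma]$.
\end{defn}
Let $\bn_1^*,\ldots,\bn_d^*$ be the dual basis. For $\bk=(k_1,\bk_\perp)\in\C^d$, put $\theta=\sum_lk_l\bn_l^*$ and define the Bloch matrix of $qH(0)$ on $\ell^2(\Z^d/\Gamma)$ by
$$
(A(\bk)v)(\bn)=-q\ep\sum_{|\be|=1}e^{i\theta\cdot\be}v(\bn+\be)+q\{\bn\cdot\omega\}v(\bn).
$$
Adding $2\pi$ to $k_l$ conjugates $A(\bk)$ by the diagonal unitary matrix $e^{2\pi i\bn_l^*\cdot\bn}$.

\begin{lem}\label{lem_rank}
For $A=A(\bk)$, we have
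\begin{equation}\label{eq_det}
1+q(A-z)^{-1}(\bze,\bze)=\frac{\det(A+1-z)}{\det(A-z)}.
\end{equation}
For real $\bk$, the eigenvalues of $A$ are simple and at distance at least $1$ from each other. If $A\psi=E\psi$ and $\|\psi\|=1$, then
\begin{equation}\label{eq_product}
q^2|\psi(\bze)\psi(-\bw)|^2=\prod_{E'\in\sigma(A)\setminus\{E\}}\big(1-(E'-E)^{-2}\big).
\end{equation}
\end{lem}
\begin{proof}
Let $\pi_\bn$ denote the coordinate projections. The identity
\begin{equation}\label{eq_flip}
q\{\bn\cdot\omega\}+q\one_\Gamma(\bn)=q\{(\bn-\bw)\cdot\omega\}+1
\end{equation}
shows that $A+q\pi_\bze$ is unitarily equivalent to $A+1$, and $A-q\pi_{-\bw}$ to $A-1$. The first equivalence gives \eqref{eq_det} and, by interlacing, the separation. The second gives $1-q(A-z)^{-1}(-\bw,-\bw)=\det(A-1-z)/\det(A-z)$. Multiplying the residues of the two formulas at $z=E$, we get \eqref{eq_product}.
\end{proof}

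\subsection{The inductive statements}
\begin{rem}\label{rem_parameters}
The parameters are chosen in the following order.
\begin{enumerate}
\item A small absolute constant $\eta>0$.
\item An integer $B\ge B_0(d)$. We put $s:=4(B^d-B)+1$, which is odd.
\item A number $Q\ge Q_*(d,B)$. We put $R:=Q^{\sqrt B}$ and $\hat Q:=Q^B$.
\end{enumerate}
In Sections 2 -- 4, the only assumption on $\ep$ is $0<\ep\le Q$. Constants $C$ may depend on $d$ and $B$, the letter $\Lambda$ stands for $(\log Q)^C$, and $o(1)$ refers to $Q\to\infty$. The letter $P$ stands for a power of $Q$ whose exponent depends {\it only on $d$}. All three may change from line to line. In particular, $P/R$ is smaller than any fixed power of $1/Q$ once $B$ is large.
\end{rem}

\begin{defn}
A cell is {\it $Q$-admissible} if there are numbers
$$
(6\eta)^{-2}\le W\le\log^2Q,\qquad Q^{-B^{l-1}}\le h_l\le Q^{2-B^{l-1}},\quad l=2,\ldots,d,
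$$
and a function $E$, holomorphic and $2\pi$-periodic in each variable on $\cD(R)$, where
$$
\cD(r):=\{\bk\colon|\Im k_1|\le1,\ \ h_le^{|\Im k_l|}\le rh_2\ \text{ for }l\ge2\},
$$
with the following properties.
\begin{itemize}
\item[(ind1)] $q\le Q^2$, $|\bn_1^*|_\infty\le1$, $|\bn_l^*|_\infty\le1/(ls)$ for $l\ge2$, and $|\bn_l^*\cdot\bw|\le1/s$ for all $l$.
\item[(ind2)] For $\bk\in\cD(R)$, $E(\bk)$ is an eigenvalue of $A(\bk)$, and
$$
\|(A(\bk)-E(\bk)-u)^{-1}\|\le Q^2/|u|
$$
for all $u\ne0$ in the rectangle $\cU:=[-2W,1+Q^{-1/4}]+i[-Q^{-1/4},Q^{-1/4}]$.
\item[(ind3)] Let $E_0(k_1):=E(k_1,\bze)$. On $\cD(R)$,
$$
|E_0(k_1)-E_0(0)-W\sin^2(k_1/2)|\le1,\qquad|E(\bk)-E_0(k_1)|\le R^{3/2}h_2.
$$
\item[(ind4)] Let $-g_l(k_1)$ be the coefficient of $e^{ik_l}$ in the Fourier series of $E(k_1,\cdot)$, and define $\kappa\in(0,\pi)$ by $E_0(\kappa)=E_0(0)+1$. For $l\ge2$, we have $|g_l(k_1)|\le e^{10/\eta}h_l$ on $|\Im k_1|\le1$, and
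$$
\int_0^\kappa g_l(k)\,dk=h_l(\kappa+i\eta b_l)\quad\text{with some}\quad b_l\in[-3,3].
$$
\end{itemize}
\end{defn}
By (ind2), the algebraic multiplicity of $E(\bk)$ is constant, and by Lemma \ref{lem_rank} it equals $1$. The function $E$ is even, since $A(-\bk)=\overline{A(\bk)}$ for real $\bk$. Thus $E_0$ is a holomorphic function of $\cos k_1$. By (ind3), the derivative of that function near $[-1,1]$ differs from $-W/2$ by at most an absolute constant. In particular, $\kappa$ is well defined, and $\kappa=2W^{-1/2}(1+O(\eta^2))$ with an absolute constant.

We will repeatedly use the following consequence of shifting contours in Fourier coefficients. Suppose that a periodic holomorphic function is bounded by $1$ on $\cD(r_2)$, and $1\le r_1\le r_2/2$. Then, on $\cD(r_1)$, the sum of its harmonics in $\bk_\perp$ of order at least $m$ is $O((r_1/r_2)^m)$. For example, on $\cD(10)$,
\begin{equation}\label{eq_expansion}
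E(\bk)-E_0(k_1)=\sum_{l\ge2}\big(g_l(k_1)(1-e^{ik_l})+g_l(-k_1)(1-e^{-ik_l})\big)+O(h_2R^{-1/2}).
\end{equation}

\subsection{The construction and the main result}\label{sub_construction}
Given a $Q$-admissible cell, let $y(\bn):=\bn_1^*\cdot\bn$. We define a new cell, whose data are marked by hats.
\begin{itemize}
\item[(ren1)] Let $\kappa_*:=10\eta$ if $|b_2|\le2$, and $\kappa_*:=\eta$ otherwise. Choose an integer $L$ such that
$$
\cL:=L+1/s-y(\bw)\quad\text{satisfies}\quad\hat W:=4s\cL h_2=4\kappa_*^{-2}+O(h_2).
$$
Then $C^{-1}Q^{B-2}\le L\le CQ^B$.
\item[(ren2)] Let $\hat\omega:=\omega+\bn_1^*/(q\cL)$.
\item[(ren3)] Let $\hat\bn_{l-1}:=\bn_l$ for $l\ge2$, $\ \hat\bn_d:=(sL+1)\bn_1-s\bw$, and $\hat\bw:=\bw-L\bn_1$.
\end{itemize}
The vectors $\hat\bn_l$ span a lattice of index $\hat q=qs\cL$. Direct calculation gives $\hat\bn_l\cdot\hat\omega\in\Z$ and $\hat\bw\cdot\hat\omega\in1/\hat q+\Z$, and so we indeed obtain a cell.

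\begin{thm}\label{th_step}
With the parameters chosen as in Remark $\ref{rem_parameters}$, the new cell is $\hat Q$-admissible.
\end{thm}

Let us describe the new potential. We call $\{j\cL\le y<(j+1)\cL\}$ the {\it $j$-th strip}, and its left boundary the {\it $j$-th wall}. Put
\begin{equation}\label{eq_pj}
o_j:=\{-j/s\},\qquad\bp_j:=(j/s)\hat\bn_d+o_j\bn_1\in-j\bw+\Z\bn_1.
\end{equation}
Then $y(\bp_j)=j\cL+o_j$, and $(\bp_j+\bn)\cdot\hat\omega\equiv\bn\cdot\omega+\xi/q \pmod 1$, where $\xi=(y(\bn)+o_j)/\cL$. Consequently,
\begin{equation}\label{eq_potential}
q\{(\bp_j+\bn)\cdot\hat\omega\}=q\{\bn\cdot\omega\}+\xi+q\one_{\Gamma\cap\{y<0\}}(\bn),\quad\text{for}\quad|\xi|<1.
\end{equation}

\section{Transfer matrices}
\subsection{The setting and the model operators}
Let $\kappa_1:=Q^{-1/2}$ and $z_0:=E_0(\kappa_1)+1$. Throughout this section,
\begin{equation}\label{eq_range}
(0,\bk_\perp)\in\cD(10),\qquad|z-z_0|\le C/(\kappa L).
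\end{equation}
We call $(z,\bk_\perp)=(z_0,\bze)$ the {\it reference point}. A quantity is {\it stable} if it is bounded by $P$ and differs from its value at the reference point by at most $P/R$. In particular, any periodic holomorphic function of $\bk_\perp$ which is bounded by $P$ on $\cD(R)$ is stable.

We consider functions on $\Z^d$ with $\Psi(\bn+\bn_l)=e^{ik_l}\Psi(\bn)$ for $l\ge2$. Multiplication by $e^{-i\theta_\perp\cdot\bn}$, where $\theta_\perp=\sum_{l\ge2}k_l\bn_l^*$, turns them into functions on the {\it tube} $\Z^d/(\Z\bn_2+\ldots+\Z\bn_d)$. All estimates of functions and kernels refer to this form. The tube has $q$ sites per unit interval of $y$, and $y$ changes by at most $1$ along an edge. On $\cD(R)$ we have $|\Im k_l|\le B^{d-1}\log Q$, and (ind1) implies
\begin{equation}\label{eq_theta}
|\Im\theta_\perp|_\infty\le\log Q,\quad|\Im\theta_\perp\cdot\bw|\le\log Q,\quad\|A(\bk)\|\le P.
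\end{equation}
Denote by $H$ and $\hat H$ the operators at phase $0$ with frequencies $\omega$ and $\hat\omega$. On the tube, define
$$
\cH:=q\hat H-z,\qquad\cH_\xi:=qH+\xi-z,\quad0\le\xi\le1,\qquad\cH_*:=\cH_0+q\one_{\Gamma\cap\{y<0\}}.
$$
The operators $\cH_\xi$, $\cH_*$, and their translates will be called {\it models}. By \eqref{eq_flip}, in the region $y<0$ the operator $\cH_*$ coincides with the translate of $\cH_1$ by $\bw$.

We abbreviate $A(k)=A(k,\bk_\perp)$ and $E(k)=E(k,\bk_\perp)$, and denote by $\Pi(k)$ the Riesz projection. Define $\kappa(\xi)\in(0,\pi)$ by $E_0(\kappa(\xi))=z_0-\xi$. Then $\kappa(1)=\kappa_1$ and $\kappa_0:=\kappa(0)=\kappa(1+o(1))$.

\begin{lem}\label{lem_symbol}
There is $c=1/P$ such that the following holds for $|\Im k|\le3c$.
\begin{enumerate}
\item The equation $E(k)=z-\xi$ has exactly two solutions $\kappa^\pm(\xi)=\pm\kappa(\xi)+O(P/L)$ modulo $2\pi$, and
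$$
\|(A(k)+\xi-z)^{-1}\|\le\frac P{|p_\xi(k)|},\qquad p_\xi(k):=-e^{-ik}(e^{ik}-e^{i\kappa^+(\xi)})(e^{ik}-e^{i\kappa^-(\xi)}).
$$
\item We have
$$
\sigma(k):=1+q(A(k)-z)^{-1}(\bze,\bze)=\frac{p_1(k)}{p_0(k)}\,r_+(k)r_-(k),
$$
where $r_\pm$ and $1/r_\pm$ are holomorphic and stable, and their Fourier series contain only $e^{\mp imk}$ with $m\ge0$. At the reference point, their coefficients are real.
\end{enumerate}
\end{lem}
\begin{proof}
At the reference point, $p_\xi(k)=2\cos\kappa(\xi)-2\cos k$. The quotient $(E(k)+\xi-z)/p_\xi(k)$ is close to $W/4$ near the real line, and positive on it. By \eqref{eq_expansion} and \eqref{eq_range}, leaving the reference point changes $E(k)-z$ by $O(\Lambda/L)$. Rouch\'e's theorem gives the roots, and the quotient is stable. The number $u=z-\xi-E(k)$ lies in $\cU$ because $W\kappa_1^2\ll Q^{-1/4}$. Hence (ind2) gives (1).

For $u=z-E(k)$, formula \eqref{eq_det} reads $\sigma=\frac{u-1}u\tilde r$. Here $\tilde r$ is the product of $1+(E'-E-u)^{-1}$ over the other eigenvalues $E'$. As a function of $(\bk,u)$, it is holomorphic on $\cD(R)\times\cU$, and it is bounded by $P$ by (ind2) and the maximum principle. For real $\bk$ and real $u\in\cU$ with $u\ge-W-2$, the separation of eigenvalues gives $\tilde r\ge\prod_{m=2}^q(1-1/m)=1/q$. Therefore $r:=\sigma p_0/p_1$ is stable. At the reference point it is even, and $1/P\le r\le P$ on the real line.

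Define $\log r_\pm$ by splitting the Fourier series of $\log r$, sharing the constant term equally. These functions are stable in a strip of width $1/P$. At the reference point, $|r_\pm|^2=r$ on the real line. Decreasing $c$ and using Cauchy's estimate, we obtain (2).
\end{proof}

The roots $\kappa^\pm$ are holomorphic in $\xi$ in a $1/P$-neighborhood of $[0,1]$. Thus, in what follows, each differentiation in $k$ (a prime) or in $\xi$ (a dot) costs a factor $P$. Define Bloch solutions of $\cH_\xi\varphi=0$ by
$$
\varphi_\xi^\pm(\bn):=e^{i\kappa^\pm(\xi)y(\bn)+i\theta_\perp\cdot\bn}v^\pm(\xi;\bn),\qquad v^\pm(\xi;\bn):=\varrho^\pm(\xi)\,\Pi(\kappa^\pm(\xi))(\bn,\bze).
$$
The scalars $\varrho^\pm$ are determined, up to their values at $\xi=0$, by the transport equation
\begin{equation}\label{eq_transport}
\Pi\big(A'\dot v^\pm+\tfrac12\dot\kappa^\pm A''v^\pm\big)=0,\quad\text{that is,}\quad
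\frac{\dot\varrho^\pm}{\varrho^\pm}=-\dot\kappa^\pm\frac{\big(\Pi(A'\Pi'+\frac12A''\Pi)\big)(\bze,\bze)}{E'\,\Pi(\bze,\bze)}.
\end{equation}
At the reference point, \eqref{eq_transport} implies that the current $\langle A'v^\pm,v^\pm\rangle=E'\|v^\pm\|^2$ does not depend on $\xi$. Choose $\varrho^\pm(0)>0$, independent of $(z,\bk_\perp)$, so that it equals $\pm1$. Then $v^-=\overline{v^+}$ at the reference point.

For real $\bk$, formula \eqref{eq_product} and (ind2) give $\Pi(\bze,\bze)\ge1/P$ and $|\Pi(-\bw,\bze)|\ge1/P$. The entries $\Pi(\bze,\bze)$ and $e^{-i\theta_\perp\cdot\bw}\Pi(-\bw,\bze)$, and the numerator in \eqref{eq_transport}, are periodic in $\bk_\perp$ and hence stable. So $\log\varrho^\pm$ is stable, while $1/P\le|\varrho^\pm|\le P$ at the reference point by conservation of current. We conclude that
\begin{equation}\label{eq_stable}
\|v^\pm\|\le P,\quad\text{and $\varphi_\xi^\pm(\bze)$, $\varphi_\xi^\pm(-\bw)$ and their reciprocals are stable.}
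\end{equation}

\subsection{Scattering on a wall}
Call $\Psi$ {\it tempered} if
$$
\|\Psi\|_{y_0}:=\sup_\bn e^{-c|y(\bn)-y_0|}|\Psi(\bn)|<\infty.
$$
Every model has two inverses $G^\pm$, acting on $e^{\pm cy}\ell^2$, whose kernels satisfy
\begin{equation}\label{eq_kernel}
|G^\pm(\bn,\bm)|\le Pe^{\pm ct-c|t|/2},\qquad t=y(\bn)-y(\bm).
\end{equation}
For $\cH_\xi$, integrate $e^{ikt}(A(k)+\xi-z)^{-1}$ over $\Im k=\mp c'$, with any $c'\in[c/2,3c/2]$. For $\cH_*$, the resolvent identity reduces the claim to inverting the Toeplitz operator with symbol $\sigma(k\mp ic')$ on the half-line $\{m\bn_1\colon m<0\}$. In the variable $e^{ik}$, all zeros of $p_0$ and $p_1$ lie on the same side of the circle of integration. Hence $p_1/p_0$ can be absorbed into $r_+$ or into $r_-$. The inverse is then a product of two triangular Toeplitz operators of norm at most $P$, and after removing the weight it does not depend on $c'$.

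For every tempered solution of a model equation, we have
\begin{equation}\label{eq_representation}
\Psi=(G^+-G^-)[\cH,\one_{y\ge y_0}]\Psi.
\end{equation}
Indeed, the two terms equal $\one_{y\ge y_0}\Psi$ and $\one_{y<y_0}\Psi$; the commutator does not depend on the potential. By the residue theorem, the tempered solutions for $\cH_\xi$ are spanned by $\varphi_\xi^\pm$.

A pair of amplitudes $(a^+,a^-)$ will be recorded as the vector $\ba=(a^++a^-,(a^+-a^-)/i)$. Multiplying $a^\pm$ by $e^{\pm i\Theta}$ rotates $\ba$ by the angle $\Theta$. Let
$$
\nu:=\frac{\tan(\kappa_1/2)}{\tan(\kappa_0/2)},\quad\text{so that}\quad Q^{-1/2}\le\nu\le\Lambda Q^{-1/2}.
$$

\begin{lem}\label{lem_wall}
The tempered solutions of $\cH_*\Psi=0$ are parametrized by $\ba_1\in\C^2$ and have the form
$$
\Psi=\one_{y<0}\sum_\pm a_1^\pm\varphi_1^\pm(\cdot-\bw)+\one_{y\ge0}\sum_\pm a_0^\pm\varphi_0^\pm+O(P|\ba_1|e^{-c|y|}).
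$$
There are real rotations $O_0,O_1$, independent of $(z,\bk_\perp)$, such that
$$
\ba_0=\big(O_0\diag(\nu^{-1/2},\nu^{1/2})O_1+O(P/R)\big)\ba_1.
$$
\end{lem}
\begin{proof}
Let $u_m=\Psi(m\bn_1)$, and split $u=u_++u_-$ into the parts supported on $m\ge0$ and $m<0$. Functions of $k$ act on sequences as Fourier multipliers. The equation is equivalent to
$$
\Psi=-qG_0^-u_-+\sum_\pm a_0^\pm\varphi_0^\pm,
$$
where $G_0^-$ is the inverse of $\cH_0$, and $u_-$ is viewed as a function on the tube supported on $\Z\bn_1$. Restricting to $\Z\bn_1$ and applying $p_0$, we get
\begin{equation}\label{eq_wh}
p_0u_++p_1r_+r_-u_-=0.
\end{equation}
Conversely, a tempered solution of \eqref{eq_wh} determines $a_0^\pm$, since $\varphi_0^\pm(\bze)\ne0$, and hence a unique solution $\Psi$. The multipliers $r_\pm$ and $1/r_\pm$ preserve the corresponding half-lines. The substitution $u_+=r_+\tilde u_+$, $u_-=r_-^{-1}\tilde u_-$ therefore turns \eqref{eq_wh} into
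$$
p_0\tilde u_++p_1\tilde u_-=0.
$$
This is a three-term recurrence, so its solution space is two-dimensional. The asymptotic form of $\Psi$ follows from \eqref{eq_kernel}, applied on each side to the periodic medium of that side.

At the reference point, the recurrence is the discrete Schr\"odinger equation with a step. Its solutions are combinations of $e^{\pm i\kappa_1(m+1/2)}$ for $m\le0$, and of $e^{\pm i\kappa_0(m+1/2)}$ for $m\ge-1$. Matching at $m=-1,0$ gives the transition matrix
$$
\diag\Big(\frac{\cos(\kappa_1/2)}{\cos(\kappa_0/2)},\frac{\sin(\kappa_1/2)}{\sin(\kappa_0/2)}\Big).
$$
Returning from $\tilde u$ to $\Psi$ multiplies the two amplitudes on each side by complex conjugate numbers. This contributes rotations and a positive scalar. Conservation of the current $|a^+|^2-|a^-|^2$ forces the resulting determinant to be $1$, which determines the scalar. Away from the reference point, all factors in this computation are stable by Lemma \ref{lem_symbol} and \eqref{eq_stable}.
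\end{proof}

\subsection{Solutions on the tube}
\begin{lem}\label{lem_tube}
The operator $\cH$ has inverses $G^\pm$ satisfying \eqref{eq_kernel} with $|t|/4$ in place of $|t|/2$. The space $\cS$ of tempered solutions of $\cH\Psi=0$ is two-dimensional and depends holomorphically on $(z,\bk_\perp)$.
\end{lem}
\begin{proof}
By \eqref{eq_potential}, for each $y_0$ there is a model whose potential differs from that of $\cH$ by at most $PL^{-1/2}(1+|y-y_0|)$. Within $L^{1/2}$ of a wall, take a translate of $\cH_*$; elsewhere, take a translate of a suitable $\cH_\xi$. Form a kernel whose $\bm$-th column comes from the inverse of the model at $y(\bm)$. It is a right inverse of $\cH$, up to an error of size $PL^{-1/2}$ in the Banach algebra of kernels with the norm
$$
\sup_\bn\sum_\bm|K(\bn,\bm)|e^{\mp ct+c|t|/4}.
$$
The Neumann series gives an exact right inverse. Using rows instead of columns gives a left inverse.

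Thus \eqref{eq_representation} holds for $\cH$, and its right hand side defines a holomorphic projection onto $\cS$. Both for $\cH$ and for the models, it gives
\begin{equation}\label{eq_growth}
|\Psi(\bn)|\le Pe^{3c|y(\bn)-y_0|/4}\max_{|y-y_0|\le1}|\Psi|.
\end{equation}
Also, $G_{y_0}:=G^+\one_{y\ge y_0}+G^-\one_{y<y_0}$ is a right inverse of norm at most $P$ with respect to $\|\cdot\|_{y_0}$. If $\Psi$ solves the model equation at $y_0$, then $\Psi-G_{y_0}\cH\Psi\in\cS$. By \eqref{eq_growth}, the correction has relative size $PL^{-1/2}$. The same is true with $\cH$ and the model interchanged. Hence the two solution spaces have the same dimension.
\end{proof}

Let $(T\Psi)(\bn):=\Psi(\bn+\hat\bn_d)$. This translation acts on $\cS$. Put $\beta:=(\kappa_0-\kappa_1)/s$ and
$$
F^\pm:=\frac{\cL}{\beta}\int_{\kappa_1}^{\kappa_0}\big(E(\pm k)-E_0(k)\big)\,dk,\qquad F:=\frac{F^++F^-}2,\qquad\chi:=\beta\,\frac{F^--F^+}2.
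$$
These are holomorphic functions of $\bk_\perp$. For real $k$ we have $g_l(-k)=\overline{g_l(k)}$. By \eqref{eq_expansion} and (ind4), $F$ and $\chi$ are bounded by $C$, and
\begin{equation}\label{eq_Fchi}
F=\sum_{l\ge2}4s\cL h_l\sin^2(k_l/2)+o(1),\qquad s\chi=-\sum_{l\ge2}2s\cL h_l\eta b_l\sin k_l+o(1).
\end{equation}

\begin{prop}\label{prop_transfer}
For either sign $\varsigma=\pm1$, there is a constant $\zeta_*\in[0,2\pi/\beta)$ with the following property. Let
$$
\zeta:=s\cL(z-z_0)-F-\zeta_*,\qquad\vartheta_0:=\beta\zeta+\kappa_1,\qquad\vartheta_{s-m}:=\beta(\zeta-m),\quad1\le m\le s-1,
$$
and extend $\vartheta_j$ with period $s$. There are linear coordinates $\ba_j\colon\cS\to\C^2$ such that $\ba_{j+s}(\Psi)=\ba_j(T\Psi)$ and $\ba_{j+1}=M_j\ba_j$, where
\begin{equation}\label{eq_Mj}
M_j=\varsigma e^{i\chi}\begin{pmatrix}\nu^{-1/2}&0\\0&\nu^{1/2}\end{pmatrix}\begin{pmatrix}\sin\vartheta_j&\cos\vartheta_j\\-\cos\vartheta_j&\sin\vartheta_j\end{pmatrix}+O(P/R).
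\end{equation}
For $y_0$ in the $j$-th strip,
\begin{equation}\label{eq_size}
\|\Psi\|_{y_0}/P\le|e^{-i\theta_\perp\cdot\bp_j}\ba_j(\Psi)|\le PL^{1/2}\|\Psi\|_{y_0}.
\end{equation}
\end{prop}
\begin{proof}
Linearize the equation for $\kappa^\pm$ and substitute $k=\kappa(\xi)$ in the integral. This gives
\begin{equation}\label{eq_action}
\cL\int_0^1\kappa^\pm\,d\xi=\pm\cL\int_0^1\kappa(\xi)\,d\xi\pm\beta\big(s\cL(z-z_0)-F^\pm\big)+O(P/L).
\end{equation}
The same computation shows that $\cL\Im\int\kappa^\pm d\xi=O(1)$ over any subinterval of $[0,1]$.

{\it Propagation in a strip.} Move $\bp_j$ to the origin and let $\xi=(y+o_j)/\cL$. On the strip, define
$$
\phi_j^\pm(\bn):=\exp\Big(i\cL\int_{o_j/\cL}^\xi\kappa^\pm+i\theta_\perp\cdot\bn\Big)\big(v^\pm+\cL^{-1}v_1^\pm\big)(\xi;\bn),
$$
and extend it by zero. Here $v_1^\pm\in\ker\Pi$ solves
$$
(A(\kappa^\pm)+\xi-z)v_1^\pm=i\big(A'\dot v^\pm+\tfrac12\dot\kappa^\pm A''v^\pm\big).
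$$
This equation is solvable by \eqref{eq_transport}, and the reduced resolvent is bounded by $P$. Taylor's formula gives $\cH\phi_j^\pm=O(P/L^2)$ at distance more than $1$ from the walls. Let $y_0$ be at distance $\ell\ge\ell_0:=(2c)^{-1}\log L$ from the walls. Then
$$
\|G_{y_0}\cH\phi_j^\pm\|_{y_0}\le P(L^{-2}+e^{-c\ell}).
$$
By \eqref{eq_stable}, the values of $\phi_j^\pm$ at two consecutive points of $\Z\bn_1$ form a matrix whose inverse is bounded by $P$. So the functions $\phi_j^\pm-G_{y_0}\cH\phi_j^\pm$ form a basis of $\cS$. The bases at $y_0$ and $y_0+1$ are related by a matrix $1+O(P(L^{-2}+e^{-c\ell}))$. Summing the errors, we see that the coordinates of $\Psi\in\cS$ are constant over the region $\ell\ge\ell_0$, up to a relative error $PL^{-1/2}$. Define $O_0\ba_j(\Psi)$ to be the coordinates in the middle of the strip.

{\it Crossing a wall.} At distance $t$ from a wall, the potential of $\cH$ differs from that of the translated $\cH_*$ by at most $P(1+t)/L$. As in Lemma \ref{lem_tube}, $\Psi$ differs from a solution of this model by a relative error $P/L$ in the norm centered at the wall. Up to distance $\ell_0+2$, this is a pointwise error $PL^{-1/2}$. At distances between $\ell_0$ and $\ell_0+2$, the remainder in Lemma \ref{lem_wall} has the same size. There, up to $O(P/L)$,
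$$
\phi_{j+1}^\pm=\varphi_0^\pm(\cdot-\bp_{j+1}),\qquad\phi_j^\pm=e^{i\Theta_j^\pm}\varphi_1^\pm(\cdot-\bp_{j+1}-\bw),
$$
where we used $\bp_{j+1}+\bw-\bp_j\in\Z\bn_1$, and
$$
\Theta_j^\pm=\cL\int_0^1\kappa^\pm d\xi-o_j\kappa^\pm(0)+(o_{j+1}+y(\bw))\kappa^\pm(1).
$$
Since $R\le L^{1/2}$, Lemma \ref{lem_wall} and \eqref{eq_action} show that, up to $O(P/R)$, the matrix $M_j$ is $e^{i\chi}\diag(\nu^{-1/2},\nu^{1/2})$ times the rotation by
$$
\mathrm{const}+\beta\big(s\cL(z-z_0)-F\big)-o_j\kappa_0+o_{j+1}\kappa_1.
$$
The constant is real and does not depend on $j$, $z$, or $\bk_\perp$. The quantity $-o_j\kappa_0+o_{j+1}\kappa_1+\kappa_1/s$ equals $\kappa_1$ for $j=0$ and $-m\beta$ for $j=s-m$. Absorbing the constant into $\zeta_*$ gives \eqref{eq_Mj}. Changing $\zeta_*$ by $\pi/\beta$ changes the sign $\varsigma$.

Finally, \eqref{eq_size} follows from the two approximations above and \eqref{eq_growth}. The factor $L^{1/2}=e^{c\ell_0}$ covers the points $y_0$ near a wall.
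\end{proof}

\section{Proof of Theorem \ref{th_step}}
\subsection{The new band}
Let $\cM=M_{s-1}\cdots M_0$ be the matrix of $T$. By Lemma \ref{lem_tube}, its trace and determinant are holomorphic in $(z,\bk_\perp)$ and periodic in $\bk_\perp$. By \eqref{eq_Mj},
\begin{equation}\label{eq_cF}
\begin{split}
\cF&:=\varsigma\nu^{s/2}e^{-is\chi}\big(\tr\cM-e^{ik}-e^{-ik}\det\cM\big)\\
&=\tilde D(\zeta,\bk_\perp)-\varsigma\nu^{s/2}\big(e^{i(k-s\chi)}+(1+O(P/R))e^{-i(k-s\chi)}\big).
\end{split}
\end{equation}
Here $\tilde D=D(\zeta)+O(P/R)$ does not depend on $k$. The function $D$ is the normalized trace of the product of the main terms in \eqref{eq_Mj}:
\begin{equation}\label{eq_D}
D(\zeta)=\prod_{j\bmod s}\sin\vartheta_j-\nu\sum_{j\bmod s}\cos\vartheta_j\cos\vartheta_{j+1}\prod_{m\ne j,j+1}\sin\vartheta_m+O(\nu^2).
\end{equation}
If $\cF=0$, then $T\Psi=e^{ik}\Psi$ for some non-zero $\Psi\in\cS$. In this case $s\cL z$ is an eigenvalue of $\hat A(\bk_\perp,k)$.

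\begin{lem}\label{lem_zeros}
In the region $\mathcal Z=\{|\zeta|\le s,\ \Re\zeta\le3/2\}$, the function $D$ has exactly two zeros. They satisfy
$$
-\Lambda\kappa_1\le\zeta_0\le-2\kappa_1,\qquad\zeta_1=1+O(\Lambda/Q),
$$
and $|D(\zeta)|\ge|\zeta-\zeta_0||\zeta-\zeta_1|/\Lambda$ on $\mathcal Z$.
\end{lem}
\begin{proof}
We have $1/\Lambda\le\beta\le1/s$. So the only factors of the first product in \eqref{eq_D} that vanish in $\mathcal Z$ are those with $j=0$ and $j=s-1$. Rouch\'e's theorem and the maximum principle give two zeros, within $\Lambda\kappa_1$ of $0$ and $1$, and the lower bound. The zeros are real, since $D$ is real on the real line. At the zero corresponding to $j$, dividing \eqref{eq_D} by the remaining factors gives
$$
\tan\vartheta_j=\nu(\cot\vartheta_{j-1}+\cot\vartheta_{j+1})+O(\Lambda/Q).
$$
For $j=0$, the neighboring angles are close to $-\beta$ and $-(s-1)\beta$. Both cotangents are therefore less than $-1/2$, and $\beta\zeta_0+\kappa_1<0$. For $j=s-1$, the neighboring angles are $\pm\beta+O(\Lambda\kappa_1)$. The cotangents then cancel up to $O(\Lambda\kappa_1)$.
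\end{proof}

Let $\tilde\cD$ be the set of $(\bk_\perp,k)$ with $(0,\bk_\perp)\in\cD(10)$ and $\nu^{s/2}e^{|\Im k|}\le1/Q$. There $\cF=D+O(1/Q)$. Hence $\cF$ has exactly two zeros $\hat\zeta_m=\zeta_m+O(\Lambda/Q)$ in $\mathcal Z$, and it obeys the same lower bound with respect to them. We define the new band by
$$
\hat E(\bk_\perp,k):=s\cL z_0+\zeta_*+F+\hat\zeta_0.
$$
It is holomorphic and periodic on $\tilde\cD$. Solving \eqref{eq_cF} near the zero of $\tilde D$, we get
\begin{equation}\label{eq_newband}
\hat E=\mathrm{const}+F(\bk_\perp)+\tilde\zeta(\bk_\perp)-2h\cos(k-s\chi)+o(|h|e^{|\Im k|}),\qquad h:=-\frac{\varsigma\nu^{s/2}}{D'(\zeta_0)},
\end{equation}
where $\tilde\zeta=o(1)$. The number $h$ is real, $Q^{-s/4}/\Lambda\le|h|\le\Lambda Q^{-s/4}$, and its sign is at our disposal.

\subsection{Proof of (ind1), (ind3), and (ind4)}
We have $\hat q\le CQ^{B+2}\le\hat Q^2$, and
$$
\hat\bn_d^*=\frac{\bn_1^*}{s\cL},\qquad\hat\bn_{l-1}^*=\bn_l^*+\frac{\bn_l^*\cdot\bw}{\cL}\,\bn_1^*,\qquad\hat\bw=\frac{\bn_1-\hat\bn_d}s.
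$$
These formulas give (ind1).

The first variable of the new band is $k_2$. By \eqref{eq_Fchi} and \eqref{eq_newband},
$$
\hat E_0(k_2)=\hat E_0(0)+\hat W\sin^2(k_2/2)+o(1),\qquad|\Im k_2|\le1.
$$
This is the first half of (ind3). We also have $(6\eta)^{-2}\le\hat W\le5\eta^{-2}$.

For $3\le l\le d$, compute the coefficient of $e^{ik_l}$ on the line $\Im k_l=-\log(h_2/h_l)$, keeping the other integration variables real. Compute the coefficient of $e^{ik}$ on the real torus. For $|\Im k_2|\le1$, we find
$$
\hat g_{l-1}(k_2)=s\cL h_l(1+o(1)),\qquad\hat g_d(k_2)=h\big(e^{i\lambda\sin k_2}+o(1)\big),\qquad\lambda:=\hat W\eta b_2/2.
$$
Define $\hat h_l$ and $\hat b_l$ by the integral formula in (ind4). Then $\hat h_{l-1}=s\cL h_l(1+o(1))$ and $\hat b_{l-1}=o(1)$ for $3\le l\le d$.

For the last direction, let $v:=\eta b_2/\kappa_*$. Since $\hat\kappa=\kappa_*(1+O(\eta^2))$, we have, with absolute constants,
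$$
\frac1{\hat\kappa}\int_0^{\hat\kappa}e^{i\lambda\sin k}\,dk=\frac{\sin2v}{2v}(1+i\tan v)+O(\eta^2).
$$
By (ren1), there are two cases. Either $\kappa_*=10\eta$ and $|v|\le1/5$, or $\kappa_*=\eta$ and $2\le|v|\le3$. In both,
$$
\Big|\frac{\sin2v}{2v}\Big|>\frac1{25},\qquad\frac{\kappa_*}\eta|\tan v|<2.2.
$$
Choose $\varsigma$ so that $\hat h_d>0$. Then $|h|/30\le\hat h_d\le2|h|$ and $|\hat b_d|\le3$. Since $|\lambda|\le7/\eta$, we also have $|\hat g_d|\le e^{10/\eta}\hat h_d$. This proves (ind4).

Next, $\hat h_{l-1}$ is within a factor $C$ of $h_l/h_2$, and $\hat h_d$ is within a factor $\Lambda$ of $Q^{B-B^d-1/4}$. Hence $\hat Q^{-B^{l-1}}\le\hat h_l\le\hat Q^{2-B^{l-1}}$ for all $l\ge2$.

Finally, for $r=Q^{-2}/\hat h_2\ge2\hat R$ we have $\hat\cD(r)\subset\tilde\cD$, and $|\hat E-\hat E_0|\le C$ on this set. On $\hat\cD(\hat R)$, it follows that
$$
|\hat E-\hat E_0|\le C\hat R/r\le\hat R^{3/2}\hat h_2.
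$$
This completes (ind3).

\subsection{Proof of (ind2)}
Let $(\bk_\perp,k)\in\tilde\cD$, $0\ne u\in\hat\cU$, and $s\cL z=\hat E+u$. Then $\zeta=\hat\zeta_0+u\in\mathcal Z$, because $\hat W\le s/4$. Since $\hat Q^{-1/4}\ll\kappa_1$, Lemma \ref{lem_zeros} gives $|\zeta-\hat\zeta_1|\ge\kappa_1$. Therefore
\begin{equation}\label{eq_Flower}
|\cF|\ge|u|/P.
\end{equation}

Let $\delta_\bm$ be the unit mass at a site $\bm$ of the tube, lying in the strip $j_0$, and let $y_0=y(\bm)$. Put
$$
\Phi:=(G^+-G^-)\delta_\bm\in\cS,\qquad U:=G^+\delta_\bm-\one_{y\ge y_0}\Phi,\qquad\Xi:=(1-e^{-ik}T|_\cS)^{-1}\Phi.
$$
Then $\|\Phi\|_{y_0}\le P$ and $|U|\le Pe^{-c|y-y_0|}$. The function
\begin{equation}\label{eq_green}
\Psi:=\sum_{n\in\Z}e^{-ikn}T^n\big(U+\one_{y_0\le y<y_0+s\cL}\,\Xi\big)
\end{equation}
satisfies $T\Psi=e^{ik}\Psi$. It also satisfies $\cH\Psi=\sum_ne^{-ikn}T^n\delta_\bm$, because the commutator terms cancel by the choice of $\Xi$. Thus $\Psi/(s\cL)$ gives a column of $(\hat A-\hat E-u)^{-1}$, once it is written in the gauge of the new cell.

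The new quasimomentum is $\hat\theta=\theta_\perp+\mu\bn_1^*$, where $\mu\cL=k/s+\theta_\perp\cdot\bw$. By \eqref{eq_theta} and the definition of $\tilde\cD$, we have $|\Im\mu|\cL\le2\log Q$. Hence the terms with $U$ contribute at most $P$, and the change of gauge within one strip costs a factor $P$. By \eqref{eq_pj}, $\Im\hat\theta\cdot\bp_j=(j/s)\Im k+o(1)$. In view of \eqref{eq_size}, the entries of the resolvent are bounded by
\begin{equation}\label{eq_entries}
PL^{-1/2}\Big(1+\max_{0\le j\le s}|e^{-ikj/s}|\,\big\|X_j(1-e^{-ik}Y_jX_j)^{-1}\big\|\Big),
\end{equation}
where $X_j=M_{j_0+j-1}\cdots M_{j_0}$ and $Y_j=M_{j_0+s-1}\cdots M_{j_0+j}$.

We have $\|X_j\|\le C\nu^{-j/2}$, $\|Y_j\|\le C\nu^{-(s-j)/2}$, and $|\det X_j|\le C$. The matrix $Y_jX_j$ is similar to $\cM$, and so
$$
X_j(1-e^{-ik}Y_jX_j)^{-1}=\frac{(\det X_j)\adj Y_j-e^{ik}X_j}{\tr\cM-e^{ik}-e^{-ik}\det\cM}.
$$
Consequently, the expression under the maximum in \eqref{eq_entries} is at most
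$$
\frac C{|\cF|}\Big(\big(\nu^{1/2}|e^{-ik/s}|\big)^j+\big(\nu^{1/2}|e^{ik/s}|\big)^{s-j}\Big)\le\frac C{|\cF|}.
$$
By \eqref{eq_Flower}, the norm of the resolvent is at most $\hat qPL^{-1/2}/|u|\le\hat Q^2/|u|$. Theorem \ref{th_step} is proved.\qed

\section{The initial cell}
We take $\omega=(0,\omega_\perp)$, $\bn_1=\be_1$, and $\bn_l=m_l\be_l$ for $l\ge2$. The variables separate:
$$
A(\bk)=A_\perp(\bk_\perp)-2q\ep\cos k_1.
$$
Let $E=E_\perp(\bk_\perp)-2q\ep\cos k_1$, where $E_\perp$ is the continuation of the lowest eigenvalue of $A_\perp(\bze)$. The first half of (ind3) then holds with $W=4q\ep$. The coefficients $g_l$ are real constants. If they are positive, (ind4) holds with $h_l=g_l$ and $b_l=0$.

\subsection{Small hopping}
\begin{prop}\label{prop_small}
Let $d\ge2$. For $\ep<\ep_1(d,B)$, there is a $Q$-admissible cell with $\log Q$ comparable to $\ep^{-1/(d-1)}|\log\ep|$.
\end{prop}
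\begin{proof}
In this proof, $o(1)$ refers to $\ep\to0$. Define $m>0$ by $4\ep m^{d-1}\prod_{l\ge2}(B^{l-1}-1)=\eta^{-2}$. Choose distinct primes $m_l=(B^{l-1}-1+o(1))m$, and let $q=\prod m_l$ and $Q=\ep^{-m}$. Then
$$
W=\eta^{-2}+o(1),\qquad\ep^{m_l}=Q^{1-B^{l-1}+o(1)}.
$$
Kloosterman sums with a prime modulus $p$ are bounded by $2\sqrt p$ \cite{Weil}. Hence the points $(p_l/m_l,w_l/m_l)$ with $p_lw_l\,q/m_l\equiv1\pmod{m_l}$ become equidistributed in the unit square. Choose them so that $w_l=o(m)$, and so that $\omega_\perp=(p_l/m_l)_{l\ge2}$ tends to a fixed vector whose entries, together with $1$, are rationally independent. With $\bw=(0,w_2,\ldots,w_d)$, we obtain a cell satisfying (ind1).

Fix $\sigma\in(0,1)$ and an integer $r\ge2/\sigma$. There is $a>0$, independent of small $\ep$, such that the sites of $\Z^{d-1}$ with $\{\bn\cdot\omega_\perp\}\le a$ are at mutual distances greater than $r$. Let $|\Im k_l|\le(1-\sigma)m_l|\log\ep|$ and $|z|\le4W$. The off-diagonal entries of $A_\perp/q$ are at most $\ep^\sigma$. Eliminate all other sites by a Neumann series. Terms of order at most $r$ come from closed paths, along which the factors $e^{i\theta\cdot\be}$ cancel. The Schur complement is therefore
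$$
\diag(0,1,2,\ldots)-z+O(q\ep^2+q\ep^{\sigma r})=\diag(0,1,2,\ldots)-z+o(1)
$$
in the operator norm. Thus $A_\perp$ has exactly two eigenvalues in $\{|z|\le4W,\ \Re z\le3/2\}$, namely $E_\perp=o(1)$ and $E_\perp^{(1)}=1+o(1)$. Both are holomorphic in $\bk_\perp$. By the maximum principle, in this region
\begin{equation}\label{eq_base}
\|(A_\perp-z)^{-1}\|\le C|z-E_\perp|^{-1}|z-E_\perp^{(1)}|^{-1}.
\end{equation}
Let $\rho:=\max_l\ep^{m_l}e^{|\Im k_l|}\le1/Q$. Since $\sigma$ is arbitrary, both eigenvalues differ from their values at $\bk_\perp=\bze$ by at most $\rho Q^{o(1)}$.

The normalized ground state $\psi$ of $A_\perp(\bze)$ is positive, and $\psi(\bze)\ge1/2$. By the eigenvalue equation, its values at neighboring sites have ratio at least $\ep/2$. Hence $\psi(-\bw)\ge Q^{-o(1)}$, and \eqref{eq_product} gives
\begin{equation}\label{eq_hole}
E_\perp^{(1)}(\bze)-E_\perp(\bze)\ge1+Q^{-o(1)}.
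\end{equation}

It remains to estimate $g_l$. Eliminating all sites except the origin gives the equation $E_\perp=-\Sigma(\bk_\perp,E_\perp)$. By the above, $\Sigma$ is holomorphic and bounded for $|z|\le1/2$ in the same strips. Let $z_*=E_\perp(\bze)<0$. Taylor's formula gives
$$
E_\perp(\bk_\perp)-z_*=-\frac{\Sigma(\bk_\perp,z_*)-\Sigma(\bze,z_*)}{1+\partial_z\Sigma(\bze,z_*)}+O(\rho^2Q^{o(1)}),
$$
with the denominator in $[1,C]$. Taking $\rho=1/Q$, we see that the remainder contributes at most $\ep^{m_l}Q^{-1+o(1)}$ to $g_l$. The energy $z_*$ lies below the spectrum of $A_\perp(\bze)$ with the origin removed. So the coefficient of $e^{ik_l}$ in $\Sigma(\cdot,z_*)$ is a convergent sum of positive weights of paths from $\bze$ to $\bn_l$. The straight path contributes at least $(\ep/2)^{m_l}$. Therefore $g_l=Q^{1-B^{l-1}+o(1)}$.

On $\cD(R)$ we now have $\rho\le Rh_2Q^{o(1)}$, which gives (ind3). Property (ind2) follows from \eqref{eq_base} and \eqref{eq_hole}.
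\end{proof}

\subsection{Arbitrary hopping in dimension two}
\begin{prop}\label{prop_two}
For $d=2$ and every $\ep>0$, there are $Q$-admissible cells with arbitrarily large $Q$.
\end{prop}
\begin{proof}
Take $\omega=(0,1/q)$, $m_2=q$, and $\bw=\be_2$, and let $q\to\infty$. For $v\ge0$, put
$$
\gamma_v(x):=\arccosh\Big(1+\frac{x+v}{2\ep}\Big),\qquad\bar\gamma_v:=\int_0^1\gamma_v(x)\,dx,\qquad Q:=\exp\Big(\frac{q\bar\gamma_0}{B-1}\Big).
$$
For large $q$, both (ind1) and the bounds on $W$ hold.

Let $\lambda_0<\lambda_1<\ldots$ be the eigenvalues of $A_\perp(0)$. Cutting the ring into long blocks, on which the potential is almost constant, shows that the numbers $\lambda_m/q$ have the limiting distribution of $x-2\ep\cos\phi$, with uniform $x\in[0,1]$ and $\phi$. It also shows that $\lambda_0/q\to-2\ep$. By the eigenvalue equation, the positive ground state attains its maximum at a site $o(q)$. Its neighboring values have bounded ratio. Hence $\psi(0)\psi(-1)\ge e^{-o(q)}$, and \eqref{eq_product} again gives $\lambda_1-\lambda_0\ge1+Q^{-o(1)}$.

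Since $A_\perp$ is a cyclic Jacobi matrix,
$$
\det(A_\perp(k)-z)=\frac{(q\ep)^q}{h(z)}\big(\lambda_0-z+2h(z)(1-\cos k)\big),\qquad h(z):=\frac{(q\ep)^q}{\prod_{m\ge1}(\lambda_m-z)}.
$$
Let $z-\lambda_0$ belong to a sufficiently small neighborhood of $\cU$ of size $Q^{-o(1)}$, and put $v=\max\{0,\Re(\lambda_0-z)/q\}$. The limiting distribution gives
$$
|h(z)|=e^{-q\bar\gamma_v+o(q)}\le Q^{1-B+o(1)}.
$$
The singularity of the logarithm is harmless here, since the $\lambda_m$ are $1$-separated and $|\lambda_1-z|\ge e^{-o(q)}$. For $e^{|\Im k|}\le R$, we obtain
$$
E_\perp(k)=\lambda_0+2h(\lambda_0)(1-\cos k)+o(h(\lambda_0)).
$$
Thus $g_2=Q^{1-B+o(1)}$, and (ind3) holds. For $z=E_\perp(k)+u$ with $u\in\cU$, we also get
$$
|\det(A_\perp(k)-z)|\ge|u|(q\ep)^qe^{q\bar\gamma_v-o(q)}.
$$

Each cofactor of $A_\perp(k)-z$ is a sum over at most two arcs $I$ joining the corresponding sites. The term of an arc with $n$ edges has modulus $(q\ep)^ne^{\pm n\Im k/q}$ times that of the Dirichlet determinant on the complement of $I$. Up to a power of $q\ep$, that determinant is an entry of a product of transfer matrices. Split the product into long blocks, on which the matrices are almost constant, and use the spectral radius formula. This bounds the product by $\exp(\sum_{j\notin I}\gamma_v(j/q)+o(q))$.

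By concavity, $\gamma_v(x)\ge x\bar\gamma_0$. Cramer's rule now gives
$$
|u|\,\|(A_\perp(k)-z)^{-1}\|\le\exp\Big(o(q)+q\int_0^1\Big(\frac{\sqrt B\,\bar\gamma_0}{B-1}-x\bar\gamma_0\Big)_+dx\Big)=Q^{\frac B{2B-2}+o(1)}.
$$
This proves (ind2).
\end{proof}

\section{Proof of Theorem \ref{th_main}}
Fix $B\ge\max\{B_0(d),30/\delta\}$. Start from a $Q_0$-admissible cell given by Proposition \ref{prop_small} or \ref{prop_two}, with $Q_0\ge\max\{Q_*,\ep\}$ large. Iterating Theorem \ref{th_step}, we obtain $Q_j$-admissible cells, where $Q_j=Q_0^{B^j}$. Denote their frequencies and indices by $\omega_j$ and $q_j$. By (ren2), the frequencies converge to a vector $\omega$, and
\begin{equation}\label{eq_convergence}
|\omega_{j+1}-\omega_j|_\infty\le Q_j^{4-B},\qquad|\omega-\omega_j|_\infty\le Q_j^{4-B}.
\end{equation}

\subsection{The Diophantine condition}
Let $0<|\bn|\le Q_j$ and $i\ge j$. Suppose that both $\bn\cdot\omega_i$ and $\bn\cdot\omega_{i+1}$ are integers. By \eqref{eq_convergence}, they are equal. By (ren2), the first coordinate of $\bn$ in the $i$-th basis then vanishes. By (ren3), its coordinates in the next basis are obtained by deleting this zero and appending a zero at the end. If this happened $d$ times in a row, we would have $\bn=\bze$.

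Hence $\bn\cdot\omega_i\notin\Z$ for some $j\le i\le j+d$, and
$$
\|\bn\cdot\omega\|\ge\frac1{q_i}-Q_i^{5-B}\ge\frac12Q_j^{-2B^d}.
$$
For the smallest possible $j$, we have $Q_j\le Q_0|\bn|^B$. Thus $\omega\in\mathrm{DC}(\gamma,\tau)$, with $\gamma=\frac12Q_0^{-2B^d}$ and $\tau=2B^{d+1}$. Together with Proposition \ref{prop_small}, this gives the bound in Remark \ref{rem_gamma}.

\subsection{Transport}
Consider the $j$-th cell, with $j$ large. Write $Q=Q_j$, $q=q_j$, and $t=t_j:=Q^{B/3}$. Let $H_j$ be the periodic operator with frequency $\omega_j$ at phase $0$. By Plancherel's identity,
$$
\sum_{\bm\in\Z^d/\Gamma}\sum_\bn y(\bn-\bm)^2|e^{-itH_j}(\bn,\bm)|^2=\int_{[0,2\pi]^d}\big\|\partial_{k_1}e^{-itA(\bk)/q}\big\|_{\mathrm{HS}}^2\frac{d\bk}{(2\pi)^d}.
$$
The diagonal matrix element of this derivative in the eigenvector of $E(\bk)$ has modulus $t|\partial_{k_1}E|/q$. By (ind3), the integral is at least $t^2/q^2$. Since $|y(\bn)|\le|\bn|$ and $q\le Q^2$, there is $\bm_0$ with
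$$
\sum_\bn|\bn-\bm_0|^2|e^{-itH_j}(\bn,\bm_0)|^2\ge t^2Q^{-6}.
$$
Up to time $t$, the propagator decays exponentially in $|\bn-\bm_0|$ beyond the distance $C(d,\ep)t$. Therefore the probability of the region $|\bn-\bm_0|\ge tQ^{-4}$ at time $t$ is at least $Q^{-7}$.

Let $J_j$ be the middle half of the interval $\bm_0\cdot\omega_j+(0,1/q)$. For $x\in J_j$ and $|\bn|\le Qt$, estimate \eqref{eq_convergence} gives
$$
\{x+\bn\cdot\omega\}=\{(\bm_0+\bn)\cdot\omega_j\}+\{x-\bm_0\cdot\omega_j\}+O(tQ^{5-B}).
$$
By Duhamel's formula, up to a translation and a phase factor, the two wave packets differ at time $t$ by $O(t^2Q^{5-B})=o(Q^{-4})$ in norm. Hence
$$
\sum_{|\bn|\ge tQ^{-4}}|e^{-itH(x)}(\bn,\bze)|^2\ge Q^{-8},\quad x\in J_j.
$$
Since $Q^8\le t^\delta$ and $|J_j|\ge Q^{-2}/2$, this proves \eqref{eq_main} and the bound on $|J_j|$.

The numbers $\bm\cdot\omega_{j+1}$ with $|\bm|\le dq_{j+1}$ cover $q_{j+1}^{-1}\Z/\Z$. Each differs from $\bm\cdot\omega$ by at most $1/q_{j+1}$. Since $dq_{j+1}\le CQ^{B+2}\le t^4$, every orbit enters $J_j$ at some $|\bm|\le t^4$. Discarding finitely many $j$, we obtain Theorem \ref{th_main}.\qed

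\begin{proof}[Proof of Corollary $\ref{cor_main}$]
The first claim follows by integrating \eqref{eq_main} over $J_j$. For the second, choose $|\bm|\le t_j^4$ with $x+\bm\cdot\omega\in J_j$. By covariance, \eqref{eq_main} applies to the wave packet of $H(x)$ started at $\bm$. For large $j$, this contradicts \eqref{eq_dl}. Finally, a uniformly exponentially localized basis of eigenvectors implies \eqref{eq_dl}, even without the factor depending on $\bm$; see \cite{dRJLS}.
\end{proof}

\section{H\"older monotone potentials on the line}
We prove Theorem \ref{th_holder}. As in the Sturmian case, all jumps of $f$ will lie on a single orbit; compare \cite{JLS}. In this section, constants $C$ are absolute.

Let $\omega$ have convergents $p_j/q_j$, where $q_0=1$, $q_1$ is large, and $q_j^B\le q_{j+1}\le2q_j^B$ for $j\ge1$. Here $B$ is a large absolute constant. Then $\omega$ is Diophantine. On $[0,1)$, define
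$$
f:=\sum_{j\ge1}c_j\sigma_j,\qquad c_j:=6^\alpha q_{j-1}^{1-\alpha},\qquad\sigma_j(x):=\frac1{q_j}\#\{0\le n<q_j\colon\{n\omega\}\le x\}.
$$
We have $|\sigma_j(y)-\sigma_j(x)-(y-x)|\le3/q_j$. So, for $6/q_j\le y-x<6/q_{j-1}$,
$$
f(y)-f(x)\ge c_j(y-x)/2\ge(y-x)^\alpha.
$$
Thus $f$ is bounded and $\alpha$-H\"older monotone.

Let $N$ be the integrated density of states, which is continuous. Put $\rho_j:=2^{-j-3}$ and
$$
\mathcal E:=\{E\colon\|q_jN(E)\|\ge\rho_j\text{ for all }j\ge0\}.
$$
The $dN$-measure of $\mathcal E$ is at least $1-2\sum\rho_j=1/2$. Fix $E\in\mathcal E$. Let $M_n(x)$ be the $n$-step transfer matrix, and let $K_j:=\sup\{\|M_n(x)\|\colon x\in\R,\ 1\le n\le q_j\}$.

\begin{lem}\label{lem_holder}
There is an absolute constant $C_1$ such that, if $B>C_1$ and $\ep$ is large, then $K_j\le\exp(C_1^{j+1})$ for all $j\ge0$ and $E\in\mathcal E$.
\end{lem}
\begin{proof}
Let $\eta_j:=4\ep^{-1}\sum_{i>j}c_i$. Since $B>C_1$, for large $\ep$ we have $\eta_j\le\exp(-C_1^{j+2})$ for all $j$. The claim holds for $j=0$ if $\ep\ge\sup f$. Assume it for some $j$, and write $q=q_j$ and $\delta=|q\omega-p_j|<1/q_{j+1}$.

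The jumps of $\sum_{i\le j}c_i\sigma_i$ lie within $\delta$ of $q^{-1}\Z$. So on each interval $(m/q+\delta,(m+1)/q-\delta)$, the variation of $f$ is at most $\ep\eta_j/q$. Call $x$ {\it regular} if $\dist(x,q^{-1}\Z)>3\delta$. For regular $x$, the potential on $[0,q)$ is within $\ep\eta_j/q$ of a translate of the periodic potential $f((np_j+1/2)/q)$. The translate depends only on the interval of regular points containing $x$. Denote by $D_j$ and $N_j$ the discriminant and the integrated density of states of this periodic potential.

Since $\eta_jK_j\le1$, telescoping gives
\begin{equation}\label{eq_trace}
|\tr M_q(x)-D_j(E')|\le C\eta_jK_j^2,\quad\text{for regular $x$ and }|E'-E|\le\ep\eta_j/q.
\end{equation}
It also shows that the variation of $M_q$ on each interval of regular points is at most $C\eta_jK_j^2$.

The sequence $x+mq\omega$, $m=0,1,\ldots$, moves monotonically with step $\delta$. It consists of runs inside intervals of regular points, separated by at most seven other points. Comparing with the periodic operator on each run, we get
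$$
N_j(E-\ep\eta_j/q)-Cq\delta\le N(E)\le N_j(E+\ep\eta_j/q)+Cq\delta.
$$
Since $q_1$ is large, $Cq^2\delta\le\rho_j/2$. Hence $\|qN_j(E')\|\ge\rho_j/2$ for some $E'$ as in \eqref{eq_trace}. Such an energy lies inside a band, and
$$
|D_j(E')|=2|\cos(\pi qN_j(E'))|\le2-2\rho_j^2.
$$
By \eqref{eq_trace}, $|\tr M_q(x)|\le2-\rho_j^2$ for all regular $x$.

Each such matrix is conjugate to a rotation. The conjugating matrix can be chosen so that its norm, the norm of its inverse, and its Lipschitz constant as a function of $M_q(x)$ are at most $(K_j/\rho_j)^C$. Consequently, the product along any part of a run is bounded by
$$
(K_j/\rho_j)^C\exp\big((K_j/\rho_j)^C\eta_j\big)\le3(K_j/\rho_j)^C.
$$
For $m\le q_{j+1}/q$, the sequence $x+mq\omega$ moves by less than $1/q$. So it meets a bounded number of runs and of other points. Thus $K_{j+1}\le(K_j/\rho_j)^C\le\exp(C_1^{j+2})$, if $C_1$ is large enough.
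\end{proof}

By Lemma \ref{lem_holder}, $q_jK_j^{-2}\to\infty$. For $E\in\mathcal E$ and any $x$, each solution of $H(x)\psi=E\psi$ satisfies
$$
\sum_{n=1}^{q_j}\big(|\psi(n)|^2+|\psi(n-1)|^2\big)\ge q_jK_j^{-2}\big(|\psi(0)|^2+|\psi(-1)|^2\big).
$$
Hence $\mathcal E$ contains no eigenvalues. Since $\mathcal E$ has positive $dN$-measure, ergodicity gives $\one_{\mathcal E}(H(x))\ne0$ for almost every $x$. This proves Theorem \ref{th_holder}.\qed

\end{document}
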